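\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A logarithmic estimate for harmonic measure]{A logarithmic estimate gives the $A_\infty$ property of harmonic measure on low-dimensional uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
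David and Mayboroda proved that on a uniformly rectifiable set of dimension $d\le n-2$ in $\R^n$, the harmonic measure of a natural degenerate elliptic operator is $A_\infty$ with respect to Hausdorff measure. Feneuil found a shorter proof, based on square function estimates for bounded solutions.

We give a more direct one. Two integrations by parts bound the boundary average of the logarithm of a positive solution, and the $A_\infty$ property is read off from this bound. No square function estimate for solutions is needed, nor any criterion that converts such estimates into absolute continuity. We quote only Tolsa's theorem on $\alpha$-numbers and the basic elliptic theory.

\medskip\noindent{\bf R\'esum\'e en fran\c cais.}
Nous donnons une preuve courte du th\'eor\`eme de David et Mayboroda sur la propri\'et\'e $A_\infty$ de la mesure harmonique des ensembles uniform\'ement rectifiables de codimension au moins deux. Deux int\'egrations par parties majorent la moyenne au bord du logarithme d'une solution positive, et le th\'eor\`eme s'en d\'eduit directement.

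\medskip\noindent{\bf Key words/Mots cl\'es.}
Harmonic measure, uniform rectifiability, degenerate operators, $A_\infty$ weights / mesure harmonique, rectifiabilit\'e uniforme, op\'erateurs d\'eg\'en\'er\'es, poids $A_\infty$.

\tableofcontents

\section{Introduction}\label{Sintro}

Harmonic measure records where a diffusion first hits the boundary of a domain. A central question is whether it agrees with surface measure, in a scale invariant way, about which sets are small. The answer depends on rectifiability. F.~and M.~Riesz \cite{RR} proved absolute continuity for planar domains bounded by a rectifiable Jordan curve, and Dahlberg \cite{Da} proved its quantitative form for Lipschitz domains in $\R^n$. Bishop and Jones \cite{BJ} showed that some connectivity is also required, and the sharp condition was found in \cite{AHMMT}.

Brownian motion never hits a set of dimension $d\le n-2$ with locally finite Hausdorff measure $\Hd$. For such sets David, Feneuil, and Mayboroda \cite{DFM1} replaced the Laplacian with operators whose coefficients blow up at the boundary, and they constructed the corresponding harmonic measure. They proved an analogue of Dahlberg's theorem for graphs with small Lipschitz constant in \cite{DFM2}. The general result is due to David and Mayboroda, and our purpose is to give a short proof of it.

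\begin{theorem}[\cite{DM}]\label{main}
Let $E\subset\R^n$ be uniformly rectifiable of dimension $d$, $1\le d\le n-2$, and let $\mu$ be an Ahlfors regular measure on $E$. Fix $\alpha>0$ and set, on $\Omega=\R^n\sm E$,
\begin{equation}\label{defL}
D(X)=\Big\{\int_E|X-y|^{-d-\alpha}\,d\mu(y)\Big\}^{-1/\alpha},
\qquad L=-\dv D^{-(n-d-1)}\nabla .
\end{equation}
Then the harmonic measures $\omega^X$ of $L$ are mutually absolutely continuous with $\mu$, and $\omega\in A_\infty(\mu)$.
\end{theorem}

Here are the definitions. We write $\delta(X)=\dist(X,E)$, and we call $\Delta(x,r)=E\cap B(x,r)$, with $x\in E$ and $r>0$, a surface ball. A measure $\mu$ on the closed set $E$ is Ahlfors regular if
\begin{equation}\label{AR}
C_0^{-1}r^d\le\mu(\Delta(x,r))\le C_0r^d\quad\text{for all $x\in E$ and $r>0$.}
\end{equation}
A $\tau$-corkscrew point for $\Delta(x,r)$ is a point $A$ with $|A-x|\le r$ and $\delta(A)\ge\tau r$.

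\begin{definition}[\cite{DS}]
A set $E$ as in \eqref{AR} is uniformly rectifiable if, for some $C_1$, each $\Delta(x,r)$ has a subset of measure at least $C_1^{-1}r^d$ that lies in a $C_1$-Lipschitz image of a ball of radius $r$ in $\R^d$.
\end{definition}

\begin{definition}\label{Ainfty}
We write $\omega\in A_\infty(\mu)$ if, for each $\tau\in(0,1]$, the following hold uniformly over all $\Delta=\Delta(x,r)$ and all $\tau$-corkscrew points $A$ for $\Delta$.
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $\eps'>0$ such that every Borel set $F\subset\Delta$ with $\omega^A(F)<\eps'\omega^A(\Delta)$ satisfies $\mu(F)<\eps\mu(\Delta)$.
\item[(ii)] There are $C,\theta>0$ such that, for every surface ball $\Delta'$ of radius at most $r$ and every Borel set $F\subset\Delta'$,
\begin{equation}\label{power}
\omega^A(F)\le C\Big(\frac{\mu(F)}{\mu(\Delta')}\Big)^{\theta}\omega^A(\Delta').
\end{equation}
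\end{itemize}
\end{definition}

Both forms appear in \cite{DM}. The first is the definition used there, and the second is Muckenhoupt's condition on the density $d\omega^A/d\mu$. We prove both. In fact we obtain (i) in the explicit form
\begin{equation}\label{logbound}
\frac{\mu(F)}{\mu(\Delta)}\le\frac{C}{\log\big(1+1/\omega^A(F)\big)}
\quad\text{for Borel sets }F\subset\Delta,
\end{equation}
where the right-hand side is $0$ if $\omega^A(F)=0$.

We know of two earlier proofs. The original one \cite{DM} builds bilipschitz approximations of $E$ on stopping time regions, compares harmonic measures through sawtooth domains of mixed dimension, and ends with an extrapolation argument. Feneuil's proof \cite{F} is much shorter, and it is the closest to ours. Building on an observation from \cite{DEM}, it uses the field
\begin{equation}\label{defH}
H(X)=\int_E\frac{X-y}{|X-y|^n}\,d\mu(y),
\end{equation}
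which is divergence free in $\Omega$. It has three stages. First, $H$ is written as $(b\nabla D+\mathcal V)D^{d+1-n}$, where $D\nabla b$ and $\mathcal V$ satisfy Carleson measure conditions. Next, this is combined with Carleson's embedding inequality to estimate the square function of bounded solutions. Finally, the $A_\infty$ property is deduced from a version of the theorem of Kenig, Kirchheim, Pipher, and Toro \cite{KKPT}; see also \cite[Section~8]{DFM2}.

We keep the field $H$, and the idea of comparing it to the weighted gradient of a distance function. But we also use its divergence \emph{on} $E$, namely $\dv H=\sigma_n\mu$ in $\R^n$, where $\sigma_n$ is the area of the unit sphere. Here is the computation, with cut-off terms left out. Set $w=D^{d+1-n}$, let $\rho$ be comparable to $\delta$, and let $v$ be the logarithm of a positive solution. Then $\dv(w\nabla v)=-w|\nabla v|^2$, and so
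\[
\sigma_n\int_E v\,d\mu+\int_\Omega w\rho|\nabla v|^2
=\int_\Omega(w\nabla\rho-H)\cdot\nabla v
\le\int_\Omega w\rho|\nabla v|^2+\int_\Omega\frac{|w\nabla\rho-H|^2}{4w\rho}.
\]
The two energy terms cancel, and the last integral does not depend on the solution. Applied to the solution $1+\omega^X(F)/\omega^A(F)$, this gives \eqref{logbound}.

The complete argument takes about a page (Section~\ref{Slog}), and it replaces both the second and the third stage above. The first stage shrinks too. We give a formula for $\rho$ that makes $w\nabla\rho-H$ vanish when $\mu$ is flat, so there is no function $b$ to construct and only one integral to estimate (Sections~\ref{Sflat} and~\ref{Srho}).

Two results are quoted: Tolsa's estimate for the $\alpha$-numbers \cite{To}, which involves no PDE, and the elliptic theory of \cite{DFM1}, which holds on every Ahlfors regular set of dimension $d<n-1$. Both earlier proofs rely on them as well. No result of \cite{DM} or \cite{F} is used.

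Several other ideas are borrowed. Testing an equation with the reciprocal of a solution goes back to Moser \cite{Mo}. A related integration by parts, for the logarithm of the Green function, appears in \cite{DFM3}; there Theorem~\ref{main} is an input, used to control a boundary term. Our comparison of $\mu$ with flat measures follows the scheme of \cite[Section~5]{DFM2} and \cite[Section~2]{DEM}. The passage from \eqref{logbound} to \eqref{power} is a standard covering argument, in the spirit of \cite{CF} and \cite{BL}. We include proofs of all these steps.

\section{Notation and background from the elliptic theory}\label{Sdef}

Throughout, $m=n-d-1\ge1$ and $w=D^{-m}$, so that $L=-\dv w\nabla$. Positive constants $C,c$ depend only on $n$, $d$, $\alpha$, $C_0$, $C_1$, and on $\tau$ when a $\tau$-corkscrew point is involved. We write $f\approx g$ for $cg\le f\le Cg$. Integrals with no indicated measure are Lebesgue integrals over $\Omega$. Our statements are invariant under translations and dilations, when $\mu$ is replaced with $r^{-d}\mu(x+r\,\cdot)$.

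For $\beta>0$ and $X\in\Omega$, set
\[
R_\beta(X)=\int_E|X-y|^{-d-\beta}\,d\mu(y).
\]
These functions are smooth, and $w=R_\alpha^{m/\alpha}$. Summing over dyadic annuli with \eqref{AR} gives, with constants that also depend on $\beta$,
\begin{equation}\label{size}
R_\beta\approx\delta^{-\beta},\qquad|\nabla R_\beta|\le C\delta^{-\beta-1},\qquad|H|\le R_m\approx w\approx\delta^{-m}.
\end{equation}
For $t\le 2r$, the set $\Delta(x,4r)$ is covered by $C(r/t)^d$ balls of radius $t$. So $\{X\in B(x,2r):\delta(X)<t\}$ has volume at most $Cr^dt^{m+1}$, and
\begin{equation}\label{vol}
\int_{B(x,2r)}\delta^{-p}\le C_p\,r^{n-p}\quad\text{for $x\in E$, $r>0$, and $0\le p<m+1$.}
\end{equation}

By a solution we mean a weak solution of $Lu=0$ in $\Omega$. Solutions are smooth in $\Omega$, because $w$ is smooth and positive there. Since $w\approx\delta^{-m}$, the theory of \cite{DFM1} applies. We need three facts from Chapters 2, 8, 9, and 11 of that memoir.

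\begin{itemize}
\item[(E1)] \emph{Corkscrew points and Harnack's inequality.} There is $\tau_0=\tau_0(n,d,C_0)>0$ such that every surface ball has a $\tau_0$-corkscrew point. If $u\ge0$ is a solution and $|X-Y|\le\Lambda\min(\delta(X),\delta(Y))$, then $u(X)\le C_\Lambda u(Y)$.

\item[(E2)] \emph{Harmonic measure.} The $\omega^X$, $X\in\Omega$, are Borel probability measures on $E$. If $f$ is Lipschitz and compactly supported on $E$, then $u_f(X)=\int_E f\,d\omega^X$ is a solution, it extends continuously to $\R^n$ with $u_f=f$ on $E$, and $\int w|\nabla u_f|^2<\infty$.

\item[(E3)] \emph{Change of pole.} If $A'$ is a $\tau_0$-corkscrew point for $\Delta(y,s)$ and $G\subset\Delta(y,s)$ is a Borel set, then $\omega^X(G)\ge c\,\omega^{A'}(G)\,\omega^X(\Delta(y,s))$ for $X\in\Omega\sm B(y,2s)$.
\end{itemize}

We use (E3) only to pass from \eqref{logbound} to \eqref{power}. Applying (E1) to the functions $u_f$ shows that $\omega^X\le C_\Lambda\omega^Y$ for $X,Y$ as in (E1).

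We also record that if $u$ is a positive solution and $A$ is a $\tau$-corkscrew point for $\Delta(x,r)$, then
\begin{equation}\label{harnack}
\log u(Y)\le\log u(A)+C\log\frac{4r}{\delta(Y)}\quad\text{for }Y\in\Omega\cap B(x,2r).
\end{equation}
To see this, let $y\in E$ be closest to $Y$, and let $J\ge0$ be the integer with $r<2^J\delta(Y)\le2r$. Go from $Y$ to $A$ through $\tau_0$-corkscrew points for $\Delta(y,2^j\delta(Y))$, $0\le j\le J$, and apply (E1) at each of the $J+2$ steps.

\section{Geometric preliminaries on flat measures}\label{Sflat}

A flat measure is a measure $\lambda\Hd|_P$, where $\lambda\ge0$ and $P$ is an affine $d$-plane. For a difference $\sigma$ of two Radon measures, $z\in\R^n$, and $r>0$, set
\[
\|\sigma\|_{z,r}=r^{-d-1}\sup\Big\{\Big|\int f\,d\sigma\Big|:\ f\text{ is $1$-Lipschitz and vanishes outside }B(z,r)\Big\}.
\]
Tolsa's numbers are $\alpha_\mu(z,r)=\inf_\nu\|\mu-\nu\|_{z,r}$, where $\nu$ runs over the flat measures. Clearly $\alpha_\mu(z,r)\le\|\mu\|_{z,r}\le C$. Also,
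\begin{equation}\label{mono}
\|\sigma\|_{z,r}\le(r'/r)^{d+1}\|\sigma\|_{z',r'}\quad\text{when }B(z,r)\subset B(z',r'),
\end{equation}
and the same inequality holds for $\alpha_\mu$. Uniform rectifiability enters only through the next result.

\begin{theorem}[{\cite[Theorem 1.2]{To}}]\label{tolsa}
If $E$ is uniformly rectifiable and $\mu$ is an Ahlfors regular measure on $E$, then
\[
\int_{\Delta(x,r)}\int_0^r\alpha_\mu(y,s)^2\,\frac{ds}{s}\,d\mu(y)\le Cr^d\quad\text{for $x\in E$ and $r>0$.}
\]
\end{theorem}

In \cite{To} this is written as a sum over dyadic cubes. The integral form, which is the one used in \cite{DEM,F}, follows by \eqref{mono}.

Our kernels are not compactly supported, so we need a single flat measure that approximates $\mu$ at all scales above a given one. We first compare two flat measures.

\begin{lemma}\label{twoflat}
Let $\nu=\lambda\Hd|_P$ and $\nu'=\lambda'\Hd|_{P'}$, where both planes meet $B(0,r/2)$. Then $\|\nu-\nu'\|_{0,s}\le C\|\nu-\nu'\|_{0,r}$ for all $s\ge r$.
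\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\lambda'\le\lambda$. Put $\eps=\|\nu-\nu'\|_{0,1}$, pick $p\in P\cap B(0,1/2)$, and let $h=\dist(p,P')\le1$. The function
\[
f(y)=\dist(y,P')\,\big(\tfrac12-|y-p|\big)_+
\]
is $2$-Lipschitz, and it vanishes on $P'$ and outside $B(0,1)$. By convexity, $\dist(y,P')+\dist(2p-y,P')\ge2h$. Since $\nu$ is symmetric about $p$, we get $c\lambda h\le\int f\,d\nu\le2\eps$.

Translate $\nu'$ by a vector of length $h$ to get a flat measure $\nu''$ whose plane contains $p$. For all $s\ge1$,
\[
\|\nu'-\nu''\|_{0,s}\le s^{-d-1}h\,\nu'(B(0,s+1))\le C\lambda'h\le C\eps.
\]
The planes of $\nu$ and $\nu''$ both contain $p$, so by dilation $\|\nu-\nu''\|_{p,t}$ does not depend on $t$. Hence, by \eqref{mono},
\[
\|\nu-\nu''\|_{0,s}\le C\|\nu-\nu''\|_{p,2s}=C\|\nu-\nu''\|_{p,1/2}\le C\|\nu-\nu''\|_{0,1}\le C\eps.
\]
The lemma follows by adding the last two estimates.
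\end{proof}

\begin{lemma}\label{oneflat}
There is $c_*>0$ with the following property. Suppose that $\delta(0)=1$, that $\eps_k>\alpha_\mu(0,2^k)$ for $k\ge4$, and that $\eps_4\le c_*$. Then there is a nonzero flat measure $\nu$, whose plane does not meet $B(0,1/2)$, such that
\[
\|\mu-\nu\|_{0,2^k}\le C\sum_{j=4}^k\eps_j\quad\text{for }k\ge4.
\]
\end{lemma}

\begin{proof}
Choose $\nu_k=\lambda_k\Hd|_{P_k}$ with $\|\mu-\nu_k\|_{0,2^k}<\eps_k$, and $x\in E$ with $|x|=1$. The function $f_k(y)=(2^{k-2}-|y|)_+$ is at least $2^{k-4}$ on $B(x,2^{k-3})$. So $\int f_k\,d\mu\ge2c_02^{k(d+1)}$ for some constant $c_0>0$.

If $\eps_k\le c_0$, then $\int f_k\,d\nu_k\ge c_02^{k(d+1)}$; hence $P_k$ meets $B(0,2^{k-2})$ and $\lambda_k\ge c$. If $\eps_k>c_0$, we change our choice and take $\lambda_k=0$, with any plane $P_k$ through $0$. In both cases $P_k$ meets $B(0,2^{k-2})$ and $\|\mu-\nu_k\|_{0,2^k}\le C\eps_k$. By Lemma~\ref{twoflat} and \eqref{mono},
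\[
\|\nu_j-\nu_{j+1}\|_{0,2^k}\le C\|\nu_j-\nu_{j+1}\|_{0,2^j}\le C(\eps_j+\eps_{j+1})\quad\text{for }4\le j<k.
\]
Summing over $j$ gives the required estimate for $\nu=\nu_4$.

Take $c_*\le c_0$, so that $\lambda_4\ge c$. The function $(1-|y|)_+$ vanishes on $E$, so its integral against $\nu$ is at most $Cc_*$. If $P_4$ met $B(0,1/2)$, this integral would be at least $c\lambda_4$. That is impossible when $c_*$ is small enough.
\end{proof}

\section{The distance function $\rho$ versus the field $H$}\label{Srho}

Let $\kappa_\beta=\int_{\R^d}(1+|z|^2)^{-(d+\beta)/2}\,dz$, and define on $\Omega$
\begin{equation}\label{defrho}
a=\Big(\frac{\kappa_{m+1}}{\kappa_m}\Big)^2\,\frac{R_m^2}{R_{m+1}},\qquad
\rho=\frac aw,\qquad V=w\nabla\rho-H.
\end{equation}
By \eqref{size},
\begin{equation}\label{sizerho}
a\approx\delta^{1-m},\qquad\rho\approx\delta,\qquad|\nabla\rho|\le C,\qquad|V|\le C\delta^{-m}.
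\end{equation}

The reason for this choice is that $V=0$ for flat measures. Indeed, replace $\mu$ with $\lambda\Hd|_P$, $\lambda>0$, in all the definitions. Let $\pi$ be the orthogonal projection on $P$, and set $t(X)=|X-\pi(X)|$. Then $R_\beta=\lambda\kappa_\beta t^{-\beta}$. So $a=\lambda\kappa_{m+1}t^{1-m}$, and $\rho$ is a constant multiple of $t$. By symmetry about $\pi(X)$, and since $n=d+m+1$,
\begin{equation}\label{flatzero}
H=(X-\pi(X))\,R_{m+1}=\lambda\kappa_{m+1}t^{-m}\nabla t=a\,\frac{\nabla t}{t}=a\,\frac{\nabla\rho}{\rho}=w\nabla\rho.
\end{equation}

\begin{proposition}\label{geom}
For $x\in E$ and $r>0$, we have $\displaystyle\int_{B(x,r)}\frac{|V|^2}{a}\le Cr^d$.
\end{proposition}

\begin{proof}
Set $\eta=\min(\alpha,1)$. We first show that
\begin{equation}\label{pointwise}
\delta(X)^m|V(X)|\le C\sum_{k\ge4}2^{-k\eta}\,\alpha_\mu(X,2^k\delta(X))\quad\text{for }X\in\Omega.
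\end{equation}
We may assume that $X=0$ and $\delta(0)=1$. It is enough to prove that $|V(0)|\le C\sum_k2^{-k\eta}\eps_k$ for any numbers $\eps_k>\alpha_\mu(0,2^k)$. If $\eps_4>c_*$, this follows from \eqref{sizerho}. Otherwise let $\nu$ be given by Lemma~\ref{oneflat}. Since $w=R_\alpha^{m/\alpha}$,
\[
V=a\,\Big(2\,\frac{\nabla R_m}{R_m}-\frac{\nabla R_{m+1}}{R_{m+1}}-\frac m\alpha\,\frac{\nabla R_\alpha}{R_\alpha}\Big)-H.
\]
Let $K(y)$ be the vector that lists the three kernels $|y|^{-d-\beta}$, for $\beta=\alpha,m,m+1$, then their gradients, and then $y|y|^{-n}$. The formula above says that $V(0)=\Phi(\int K\,d\mu)$, for a fixed function $\Phi$ which is smooth where its first three variables are positive. By \eqref{flatzero}, $\Phi(\int K\,d\nu)=0$. By \eqref{size}, the vector $\int K\,d\mu$ has length at most $C$, and its first three coordinates are at least $c$. Therefore
\[
|V(0)|\le C\,\Big|\int K\,d(\mu-\nu)\Big|.
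\]
Indeed, this follows from the mean value theorem if the last integral has length at most $c/2$, and from $|V(0)|\le C$ otherwise.

Both $\mu$ and $\nu$ are carried by $\{|y|\ge1/2\}$. Choose smooth functions $\chi_k\ge0$, $k\ge4$, whose sum is $1$ on this set, with $\chi_k$ supported in $\{2^{k-6}\le|y|<2^k\}$ and $|\nabla\chi_k|\le C2^{-k}$. Each component of $K$ is smooth away from $0$ and homogeneous of degree at most $-d-\eta$. So $\chi_kK$ is Lipschitz with constant $C2^{-k(d+1+\eta)}$, and
\[
\Big|\int K\,d(\mu-\nu)\Big|\le C\sum_{k\ge4}2^{-k\eta}\|\mu-\nu\|_{0,2^k}
\le C\sum_{k\ge4}2^{-k\eta}\sum_{j=4}^k\eps_j\le C\sum_{j\ge4}2^{-j\eta}\eps_j.
\]
This proves \eqref{pointwise}.

Now $|V|^2/a\approx(\delta^m|V|)^2\delta^{d-n}$. By \eqref{pointwise} and the Cauchy--Schwarz inequality,
\[
\int_{B(x,r)}\frac{|V|^2}{a}\le C\sum_{k\ge4}2^{-k\eta}I_k,\qquad
I_k=\int_{B(x,r)}\alpha_\mu(X,2^k\delta(X))^2\,\delta(X)^{d-n}\,dX.
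\]
Let $Z(X)$ be the set of pairs $(y,t)$ with $y\in E\cap B(X,2\delta(X))$ and $\delta(X)<t<2\delta(X)$. Its measure for $d\mu(y)\,dt/t$ is at least $c\delta(X)^d$. On $Z(X)$ we have $\alpha_\mu(X,2^k\delta(X))\le C\alpha_\mu(y,2^{k+1}t)$, by \eqref{mono}. Hence
\[
\alpha_\mu(X,2^k\delta(X))^2\,\delta(X)^{d-n}\le C\iint_{Z(X)}\alpha_\mu(y,2^{k+1}t)^2\,t^{-n}\,\frac{dt}{t}\,d\mu(y).
\]
If $X\in B(x,r)$ and $(y,t)\in Z(X)$, then $y\in\Delta(x,3r)$, $t<2r$, and $X\in B(y,2t)$. We integrate in $X$ first, set $s=2^{k+1}t$, and get
\[
I_k\le C\int_{\Delta(x,3r)}\int_0^{2^{k+2}r}\alpha_\mu(y,s)^2\,\frac{ds}{s}\,d\mu(y)\le Ck\,r^d.
\]
Here we used Theorem~\ref{tolsa} for $s\le3r$, and the bound $\alpha_\mu\le C$ for $s>3r$. Since $\sum_kk2^{-k\eta}<\infty$, the proposition follows.
\end{proof}

\section{The logarithm of a solution}\label{Slog}

This is the main step.

\begin{proposition}\label{logprop}
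Let $A$ be a $\tau$-corkscrew point for $\Delta=\Delta(x,r)$. Let $f\ge0$ be Lipschitz and compactly supported on $E$, and let $t>u_f(A)$. Then
\[
\int_\Delta\log\Big(1+\frac ft\Big)\,d\mu\le C\mu(\Delta).
\]
\end{proposition}

\begin{proof}
We may assume that $x=0$ and $r=1$. Set $B=B(0,2)$, and fix $\varphi\in C_0^\infty(B)$ with $0\le\varphi\le1$, $\varphi=1$ on $B(0,1)$, and $|\nabla\varphi|\le2$. Put
\[
u=1+u_f/t,\qquad v=\log u.
\]
Then $u\ge1$ is a solution and $u(A)\le2$, so \eqref{harnack} gives
\begin{equation}\label{vbound}
0\le v\le C\log(4/\delta)\quad\text{on }B\cap\Omega.
\end{equation}
By (E2), $v$ is bounded and continuous on $\R^n$, and $\int w|\nabla v|^2<\infty$. Since $\int_Bw<\infty$ by \eqref{vol},
\begin{equation}\label{finite}
\int_Bw\,\big(1+|\nabla v|+|\nabla v|^2\big)<\infty.
\end{equation}
We use \eqref{finite} only qualitatively. Together with \eqref{size} and \eqref{sizerho}, it makes all the integrals below converge absolutely.

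\smallskip
\emph{First integration by parts.} For $\eps>0$, the function $(\rho-\eps)_+\varphi^2/u$ is Lipschitz and compactly supported in $\Omega$. We test $Lu=0$ against it and obtain
\[
0=\int_{\{\rho>\eps\}}\varphi^2\,w\nabla\rho\cdot\nabla v
+\int w\,(\rho-\eps)_+\big(2\varphi\nabla\varphi\cdot\nabla v-\varphi^2|\nabla v|^2\big).
\]
Let $\eps\to0$, and recall that $w\rho=a$. By dominated convergence,
\begin{equation}\label{ibp1}
\int a\varphi^2|\nabla v|^2=\int\varphi^2\,w\nabla\rho\cdot\nabla v+2\int a\varphi\,\nabla\varphi\cdot\nabla v.
\end{equation}

\smallskip
\emph{Second integration by parts.} Set $\psi=v\varphi^2$. By \eqref{finite},
\[
\int_E\int_\Omega|X-y|^{1-n}|\nabla\psi(X)|\,dX\,d\mu(y)=\int R_m|\nabla\psi|<\infty.
\]
Fix $y\in E$ for which the inner integral is finite. The radial projection of $E\sm\{y\}$ on the unit sphere about $y$ is locally Lipschitz, so its image has dimension at most $d<n-1$. Thus almost every open ray from $y$ lies in $\Omega$. On such a ray $\psi$ is smooth, and it tends to $\psi(y)$ at the endpoint. In polar coordinates,
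\[
\int_\Omega\frac{X-y}{|X-y|^n}\cdot\nabla\psi(X)\,dX
=\int_{S^{n-1}}\int_0^\infty\frac{d}{ds}\psi(y+se)\,ds\,de=-\sigma_n\psi(y).
\]
We integrate this against $d\mu(y)$ and use Fubini's theorem:
\begin{equation}\label{ibp2}
\sigma_n\int_Ev\varphi^2\,d\mu=-\int\varphi^2\,H\cdot\nabla v-2\int v\varphi\,H\cdot\nabla\varphi.
\end{equation}

\smallskip
Now add \eqref{ibp1} and \eqref{ibp2}. Since $V=w\nabla\rho-H$,
\[
\sigma_n\int_Ev\varphi^2\,d\mu+\int a\varphi^2|\nabla v|^2
=\int(\varphi V+2a\nabla\varphi)\cdot\varphi\nabla v-2\int v\varphi\,H\cdot\nabla\varphi.
\]
The first integrand on the right is at most $a\varphi^2|\nabla v|^2+|\varphi V+2a\nabla\varphi|^2/(4a)$. We cancel the finite term $\int a\varphi^2|\nabla v|^2$, and then use \eqref{size}, \eqref{sizerho}, and \eqref{vbound}:
\[
\int_Ev\varphi^2\,d\mu\le C\int_B\Big(\frac{|V|^2}{a}+\delta^{1-m}+\delta^{-m}\log\frac4\delta\Big).
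\]
The right-hand side is at most $C$, by Proposition~\ref{geom} and \eqref{vol}. This completes the proof, because $v=\log(1+f/t)\ge0$ on $E$ and $\varphi=1$ on $\Delta$.
\end{proof}

\section{Conclusion}\label{Sconcl}

We can now prove Theorem~\ref{main} in its quantitative form.

\begin{theorem}\label{final}
Let $E$, $\mu$, and $L$ be as in Theorem~\ref{main}, and let $A$ be a $\tau$-corkscrew point for $\Delta=\Delta(x,r)$. Then \eqref{logbound} and \eqref{power} hold, with $C$ and $\theta$ depending only on $n$, $d$, $\alpha$, $C_0$, $C_1$, and $\tau$.
\end{theorem}

This contains Theorem~\ref{main}. Part (i) of Definition~\ref{Ainfty} follows from \eqref{logbound} because $\omega^A(\Delta)\le1$, and part (ii) is \eqref{power}. The two estimates also show that $\omega^A$ and $\mu$ have the same null sets in $\Delta$. Since $\Delta$ is arbitrary and all the $\omega^X$ have the same null sets, mutual absolute continuity follows.

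\begin{proof}[Proof of \eqref{logbound}]
Let $t>\omega^A(F)$, and let $S\subset F$ be compact and nonempty. The functions $f_j=(1-j\dist(\cdot,S))_+$ decrease to $\mathbf 1_S$, so $u_{f_j}(A)<t$ for large $j$. Proposition~\ref{logprop} gives
\[
\mu(S)\log(1+1/t)\le C\mu(\Delta).
\]
Take the supremum over $S$, and let $t$ decrease to $\omega^A(F)$.
\end{proof}

\begin{proof}[Proof of \eqref{power}]
Write $\omega=\omega^A$. For each $\eps>0$ there is $c_\eps>0$ such that, for $y\in E$, $s\le2r$, and Borel sets $G\subset\Delta(y,s)$,
\begin{equation}\label{ample}
\mu(G)\ge\eps s^d\quad\Longrightarrow\quad\omega(G)\ge c_\eps\,\omega(\Delta(y,s)).
\end{equation}
Indeed, let $A'$ be a $\tau_0$-corkscrew point for $\Delta(y,s)$. By \eqref{logbound}, $\omega^{A'}(G)$ has a positive lower bound in terms of $\eps$. If $A\notin B(y,2s)$, we conclude with (E3). Otherwise $|A-A'|\le3s$ and $\delta(A)\ge\tau s/2$, so $\omega(G)\ge c\,\omega^{A'}(G)$ by (E1). This proves \eqref{ample}.

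Let $M\ge2$ be a large constant. We claim that every relatively open set $O\subset E$ with $0<\ell:=\mu(O)^{1/d}\le r/M$ is contained in a relatively open set $O^*\subset E$ such that
\begin{equation}\label{grow}
\mu(O^*)\le(M\ell)^d,\qquad\sup_{z\in O^*}\dist(z,O)\le M\ell,\qquad\omega(O^*)\ge(1+c)\,\omega(O).
\end{equation}
For $z\in O$, the inequality $\mu(O\cap\Delta(z,t))\le\frac12\mu(\Delta(z,t))$ fails for small $t$ and holds for large $t$. Let $t_z$ be the smallest integer power of $2$ for which it holds. It fails for $t_z/2$, so
\[
t_z^d\le C\mu(O\cap\Delta(z,t_z))\le C\ell^d.
\]
By Vitali's covering lemma, we can select disjoint balls $\Delta_i=\Delta(z_i,t_{z_i})$ such that the concentric balls $5\Delta_i$ cover $O$. Set $O^*=O\cup\bigcup_i\Delta_i$. The last display gives $\sum_i\mu(\Delta_i)\le C\mu(O)$. So if $M$ is large enough, the first two parts of \eqref{grow} hold, and $5t_{z_i}\le r$. Since $\mu(\Delta_i\sm O)\ge\frac12\mu(\Delta_i)$, we can apply \eqref{ample} in $5\Delta_i$ and get
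\[
\omega(O^*\sm O)=\sum_i\omega(\Delta_i\sm O)\ge c\sum_i\omega(5\Delta_i)\ge c\,\omega(O).
\]
The claim follows.

Finally let $F\subset\Delta'=\Delta(y,s)$ with $s\le r$, and suppose that $\mu(F)<(M^{-N-1}s)^d$ for an integer $N\ge1$. Choose a nonempty relatively open set $O_0$, with $F\subset O_0\subset\Delta'$, whose measure satisfies the same bound. Define $O_{j+1}=O_j^*$ for $0\le j<N$. This is allowed, since $\mu(O_j)^{1/d}\le M^{j-N-1}s$ by induction. Also $\sum_{0\le j<N}M^{j-N}s\le s$, so $O_N\subset\Delta(y,2s)$. Therefore
\[
(1+c)^N\omega(F)\le\omega(O_N)\le\omega(\Delta(y,2s))\le C\omega(\Delta'),
\]
where the last step is \eqref{ample} with $G=\Delta'$. If $\mu(F)=0$, we let $N\to\infty$. Otherwise we take $N$ as large as possible and obtain \eqref{power} with $\theta=\log(1+c)/(d\log M)$. If no $N$ is admissible, then $\mu(F)\ge c\mu(\Delta')$ and \eqref{power} is trivial.
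\end{proof}

\begin{remark}
Sections~\ref{Slog} and~\ref{Sconcl} use only Ahlfors regularity and the existence of a smooth function $\rho\approx\delta$, with bounded gradient, for which $a=w\rho$ and $V=w\nabla\rho-H$ satisfy Proposition~\ref{geom}. When $\alpha=n-d-2>0$, one computes that $w\nabla D=-\alpha^{-1}\nabla R_\alpha=(n-2)\alpha^{-1}H$. So $\rho=\alpha D/(n-2)$ gives $V=0$ on every Ahlfors regular set. This recovers the fact, discovered in \cite{DEM}, that for this exponent the $A_\infty$ property holds without any rectifiability.
\end{remark}

\end{document}
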